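# Uniformization for Noncommutative Two-Tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the conformal structures on an irrational noncommutative two-torus, defined following Connes as extremal positive Hochschild cocycles. A smooth one lies in the cyclic fundamental class exactly when a diffeomorphism makes it flat. We then solve Connes' variational problem for every Riemannian metric near a flat one, and show that the resulting conformal structure is diffeomorphic to a flat one. No Diophantine condition is needed. The statement fails for some metrics far from flat, but a weaker form, with non-unitary isothermal coordinates, holds for an open dense set of metrics.

## Introduction

When Rosenberg [19] defined Riemannian metrics on noncommutative tori, he asked whether in dimension two they are all equivalent, in some sense, to the conformally flat geometries of Connes–Tretkoff [10], Connes–Moscovici [8] and Fathizadeh–Khalkhali [12]. The obstacle he saw was Elliott's theorem [11] that a generic noncommutative torus has few diffeomorphisms besides the inner ones.

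A coordinate-free approach to conformal structures had been proposed by Connes [5, §VI.2], following work with Cuntz [7]. On a closed oriented surface, each conformal structure is an extreme point of the convex set of positive Hochschild cocycles in the fundamental class. The conformal structure of a metric is the point of this set at which a linear functional, the energy, is least. Connes solved this minimum problem for the standard flat metric on the noncommutative torus ([6]; see [1, §2.5] for a recent account). Fathizadeh and Khalkhali [13, §9] record the classification of such structures as unsolved, and stress its connection with uniformization.

We take up both problems here, for every irrational $\theta$. One must distinguish the Hochschild fundamental class from the smaller cyclic class, in which Connes poses the variational problem. We determine all extremal positive cocycles in the former (Theorem 1.6). A smooth one lies in the latter if and only if it is the image of a flat structure under a diffeomorphism (Theorem 2.3), so these have the classical moduli space. Our main result is Theorem 3.4: *for every Riemannian metric near a flat one, Connes' variational problem has a unique solution, and a diffeomorphism carries it to a flat conformal structure.* The size of the neighborhood does not depend on $\theta$, and for Diophantine $\theta$ inner diffeomorphisms suffice. The conclusion is false for some metrics (Proposition 4.1). If one minimizes over the Hochschild class instead, every metric has a unique smooth conformal structure, which generically admits isothermal coordinates (Theorems 2.2 and 3.3).

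The closest earlier results concern inner perturbations of a fixed flat derivation. For these, Theorem 2.3 amounts to the description of flat connections by Connes and Rieffel [9], and Theorem 2.2 follows from work of Polishchuk [17]. Our splitting of derivations is a Hilbert space version of that of Bratteli, Elliott and Jorgensen [2], and is familiar in homogenization theory [14].

Some limitations should be noted. We do not uniformize non-smooth conformal structures. The positive part of the cyclic class has additional extreme points (Remark 4.2), which we do not classify. Finally, conformal equivalence of metrics here means equality of minimizers, and in the noncommutative case this is not the same as differing by a Weyl factor.

## 1 Positive cocycles and conformal structures

Fix an irrational $\theta$. Let $A$ be the algebra of rapidly decreasing series $\sum a_mU^m$, where $U^m=U_1^{m_1}U_2^{m_2}$ and the unitaries $U_j$ satisfy $U_1U_2=e^{2\pi i\theta}U_2U_1$. It carries the action $\alpha_s(U^m)=e^{2\pi i s\cdot m}U^m$, with generators $\partial_1,\partial_2$. Its only normalized continuous trace is $\tau(\sum a_mU^m)=a_0$. A *diffeomorphism* is a continuous $*$-automorphism of $A$. We write $L^2$ for the completion of $A$ under $\langle a,b\rangle=\tau(ab^*)$. The Sobolev space $H^k$, $k\in\mathbb Z$, has squared norm $\sum(1+|m|)^{2k}|a_m|^2$, where $|m|=|m_1|+|m_2|$.

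**Definition 1.1.** A *cocycle* is a continuous trilinear form $\varphi$ on $A$ that vanishes when its second or third argument is $1$ and satisfies
$$\varphi(a_0a_1,a_2,a_3)-\varphi(a_0,a_1a_2,a_3)+\varphi(a_0,a_1,a_2a_3)-\varphi(a_3a_0,a_1,a_2)=0.$$
It is *positive* if $\langle a_0\otimes a_1,b_0\otimes b_1\rangle=\varphi(b_0^*a_0,a_1,b_1^*)$ is a positive semidefinite form on $A\otimes A$. It is *real* if $\varphi(1,a,b)=\varphi(1,b,a)$ for all $a,b$. Its *area* is
$$\operatorname{Area}(\varphi)=\frac1{8\pi^2i}\bigl[\varphi(U_2^*U_1^*,U_1,U_2)-\varphi(U_1^*U_2^*,U_2,U_1)\bigr].$$
Let $\mathcal P$ be the set of positive cocycles of area $1$, and $\mathcal K\subset\mathcal P$ the set of real ones. A *conformal structure* is an extreme point of $\mathcal P$.

**Remark 1.2.** Let us compare this with Connes' formulation. The area is the pairing with a Hochschild cycle, and it equals $1$ on the fundamental cocycle
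$$\varphi_0(a_0,a_1,a_2)=-i\,\tau\bigl(a_0(\partial_1a_1\,\partial_2a_2-\partial_2a_1\,\partial_1a_2)\bigr).$$
Call $\theta$ *Diophantine* if $|e^{2\pi in\theta}-1|^{-1}$ grows at most polynomially. Then $HH^2(A)$ is one-dimensional [4], so $\mathcal P$ is the positive part of the Hochschild class of $\varphi_0$. For other $\theta$ this group is not Hausdorff, and we use the area condition in place of the class.

For every irrational $\theta$, the set $\mathcal K$ is the positive part of Connes' cyclic class $\varphi_0+b(\ker B)$. Indeed, reality says $B\varphi=0$, which holds on that class. Conversely, by [4], $HH^n(A)=0$ for $n>2$, and even periodic cyclic cohomology is spanned by $S\tau$ and $\varphi_0$. Connes' exact sequence then shows that a real cocycle of area $1$ is $\varphi_0+b\chi$, with $\chi$ normalized. Since $bB\chi=-Bb\chi=0$, the functional $B\chi$ is a trace. It vanishes at $1$, so it is zero.

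**Definition 1.3.** A *Hilbert bimodule* is a Hilbert space $\mathcal H$ with commuting unital left and right $*$-actions of $A$ by bounded operators. On it we have the commuting unitaries $S_j\xi=U_j^*\xi U_j$, and we put $T_j=S_j-1$. A vector fixed by both $S_j$ is *central*. For a continuous derivation $d\colon A\to\mathcal H$, set
$$\varphi_d(a_0,a_1,a_2)=\langle a_0\,d(a_1),d(a_2^*)\rangle,\qquad \omega_j(d)=\frac{U_j^*d(U_j)}{2\pi i},\qquad \|d\|^2=\|\omega_1\|^2+\|\omega_2\|^2 .$$
The derivations $a\mapsto\partial_1(a)v_1+\partial_2(a)v_2$, with $v_1,v_2$ central, are called *constant*.

The Leibniz rule gives the basic estimate
$$\|d(U^m)\|\le2\pi|m|\,\|d\|.\tag{1.1}$$

**Proposition 1.4.**

1. *The positive cocycles are exactly the forms $\varphi_d$.*
2. *The map $d\mapsto(\omega_1,\omega_2)$ identifies the derivations into $\mathcal H$ with the closed subspace $T_2\omega_1=T_1\omega_2$ of $\mathcal H\oplus\mathcal H$. This space is the orthogonal sum of the constant derivations and the closure of the inner ones.*
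3. *If $(v_1,v_2)$ is the constant part of $d$, then $\operatorname{Area}(\varphi_d)=\operatorname{Im}\langle v_2,v_1\rangle$.*

*Proof.* Part (1) is a standard construction of GNS type. The Leibniz rule shows that $\varphi_d$ is a positive cocycle. Conversely, given $\varphi$, let $A$ act on $A\otimes A$ by multiplication on the left, and on the right by $(a_0\otimes a_1)a=a_0\otimes a_1a-a_0a_1\otimes a$. The left action is a $*$-action, and the cocycle identity says that the right one is too. Both are bounded, because $\|a\|^2+\varepsilon-a^*a$ has a self-adjoint square root in $A$. Divide by the null vectors, complete, and put $d(a)=1\otimes a$.

For (2), applying $d$ to the commutation relation gives $T_2\omega_1=T_1\omega_2$. The inner derivations give the pairs $(T_1\xi,T_2\xi)$, and these are orthogonal to the central pairs. Suppose a solution $(\omega_1,\omega_2)$ is orthogonal to all inner pairs, so that $T_1^*\omega_1+T_2^*\omega_2=0$. Applying $T_j$ gives $(T_1^*T_1+T_2^*T_2)\omega_j=0$, so $\omega_j$ is central. This proves the decomposition. By density and (1.1), every solution comes from a derivation.

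For (3), the identity $d(U_j^*)=-2\pi i\,\omega_jU_j^*$ gives
$$2i\operatorname{Area}(\varphi_d)=\langle S_1\omega_2,\omega_1\rangle-\langle S_2\omega_1,\omega_2\rangle .$$
By continuity we may take $\omega_j=v_j+T_j\xi$. The cross terms vanish. The two terms quadratic in $\xi$ both equal $-\langle T_1T_2\xi,\xi\rangle$, and so cancel. ∎

Let $\mathcal Z$ be the Hilbert space of derivations $A\to L^2$. Since
$$S_1U^m=e^{-2\pi i\theta m_2}U^m,\qquad S_2U^m=e^{2\pi i\theta m_1}U^m,\tag{1.2}$$
the central vectors of $L^2$ are the scalars. Hence every bounded bimodule endomorphism of $L^2$ is a scalar, and $L^2$ is irreducible. The constant part of $D\in\mathcal Z$ is $\Pi D=(\tau(\omega_1),\tau(\omega_2))\in\mathbb C^2$.

**Proposition 1.5.** *Every positive cocycle is a sum $\varphi_{D'}+\varphi_{D''}+\varphi_d$, where $D',D''\in\mathcal Z$ and $d$ is a derivation into a Hilbert bimodule with $\operatorname{Area}(\varphi_d)=0$.*

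*Proof.* Represent the cocycle by a derivation into $\mathcal H$ with constant part $(v_1,v_2)$. For central $e,e'$, invariance under the $S_j$ and (1.2) give $\langle ae,e'\rangle=\tau(a)\langle e,e'\rangle$. So an orthonormal basis of the span of $v_1,v_2$ generates at most two orthogonal copies of the bimodule $L^2$. Project the derivation onto these copies and onto their orthogonal complement. The last component has no constant part. ∎

**Theorem 1.6.** *The conformal structures are exactly the cocycles $\varphi_D$ with*
$$D=\partial_z+\delta,\qquad \partial_z=\frac{\partial_1+z\partial_2}{\sqrt{\operatorname{Im}z}},$$
*where $\operatorname{Im}z>0$, $\delta\in\mathcal Z$ and $\Pi\delta=0$. The pair $(z,\delta)$ is uniquely determined.*

*Proof.* Let $\varphi$ be extreme in $\mathcal P$. By Proposition 1.5, $\varphi=\varphi_D+\psi$, where $D\in\mathcal Z$, $\varphi_D$ has area $s>0$, and $\psi$ is positive. The cocycle $\chi=\psi-\frac{1-s}{s}\varphi_D$ has area zero, and $\varphi\pm\varepsilon\chi$ is positive for small $\varepsilon$. Hence $\chi=0$ and $\varphi=\varphi_D/s$. Multiplying $D$ by a scalar, we arrange that $\varphi=\varphi_D$ and $\tau(\omega_1)>0$. By Proposition 1.4(3), $D$ then has the stated form.

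Conversely, let $0\ne D\in\mathcal Z$, and suppose $c\varphi_D-\varphi_d$ is positive for some $c$. The elements $aD(b)$ span a nonzero sub-bimodule of $L^2$, which is therefore dense. So $aD(b)\mapsto a\,d(b)$ extends to a bounded bimodule map $V$. As $V^*V$ is a scalar, $\varphi_d$ is a multiple of $\varphi_D$. This proves extremality. If $d\in\mathcal Z$ and $\varphi_d=\varphi_D$, then $V$ itself is a scalar of modulus one, which proves uniqueness. ∎

**Definition 1.7.** We call $z$ the *modulus* of $\varphi_D$. The structure is *flat* if $\delta=0$. An element $D\in\mathcal Z$, or its cocycle, is *smooth* if $\omega_1,\omega_2\in A$. It is *connected* if the only solutions in $A$ of $D(a)=0$ are the scalars.

## 2 Uniformization of conformal structures

A smooth $\delta$ need not be inner when $\theta$ is not Diophantine. Nevertheless it behaves like a term of lower order.

**Proposition 2.1.** *Let $D=\partial_z+\delta$ be smooth, with $\Pi\delta=0$, and let $k\in\mathbb Z$, $\lambda\in\mathbb C$.*

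1. *We have $\delta=\sum_{n\ne0}\delta_n$ with $\delta_n=\operatorname{ad}(c_nU^n)$, and the series converges in the norm of operators $H^{k+1}\to H^k$. In particular $\delta$ is compact between these spaces, $D(A)\subset A$, and $\tau\circ D=0$.*
2. *The operator $D-\lambda\colon H^{k+1}\to H^k$ is Fredholm of index zero. If $u$ lies in some Sobolev space and $(D-\lambda)u\in H^k$, then $u\in H^{k+1}$.*

*Proof.* The $n$-th Fourier component of $(\omega_1(\delta),\omega_2(\delta))$ again satisfies $T_2\omega_1=T_1\omega_2$. It is therefore a multiple of the nonzero pair $(T_1U^n,T_2U^n)$, and defines $\delta_n=\operatorname{ad}(c_nU^n)$. The norms $\|\delta_n\|$ decrease rapidly, whether or not the $c_n$ do. Since $\delta_n(U^m)$ is a multiple of $U^{m+n}$, (1.1) gives
$$\|\delta_n\|_{H^{k+1}\to H^k}\le C_k(1+|n|)^{|k|}\|\delta_n\|.\tag{2.1}$$
Each $\delta_n$ is bounded on $H^{k+1}$, hence compact into $H^k$. This proves (1) and the Fredholm property.

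Under the pairing $\tau(ab)$, the transpose of $D-\lambda$ is $-(D+\lambda)$. Since the index is zero, the kernel of $D-\lambda$ in $H^{k+1}$ and that of $D+\lambda$ in $H^{-k}$ have equal dimensions. The first shrinks as $k$ increases and the second grows, so both are independent of $k$ and lie in $A$. If $f=(D-\lambda)u\in H^k$, then $f$ annihilates $\ker(D+\lambda)$. Thus $f=(D-\lambda)u'$ with $u'\in H^{k+1}$, and $u-u'\in A$. ∎

We regard $D$ as an operator on $L^2$ with domain $H^1$. Write $\lambda_m=2\pi i(m_1+zm_2)/\sqrt{\operatorname{Im}z}$, so that $\partial_zU^m=\lambda_mU^m$.

**Theorem 2.2 (isothermal coordinates).** *Let $\varphi_D$ be a smooth connected conformal structure with modulus $z$. There are invertible $W_1,W_2\in A$, unique up to scalar factors, such that*
$$W_1W_2=e^{2\pi i\theta}W_2W_1,\qquad D(W^m)=\lambda_mW^m\quad\text{for } W^m=W_1^{m_1}W_2^{m_2}.$$
*The spectrum of $D$ consists of the $\lambda_m$, and each is algebraically simple.*

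*Proof.* First we examine an arbitrary eigenvalue. By connectedness and Proposition 2.1, $D$ is an isomorphism between the trace-zero subspaces of $H^1$ and $L^2$. So $D-\lambda$ is invertible for small $\lambda\ne0$, and $D$ has compact resolvent. Let $P_\lambda$ be the Riesz projection at $\lambda$. Its range $A_\lambda$ lies in $A$, and its transpose is $P_{-\lambda}$. We have $A_0=\mathbb C$, and the Leibniz rule gives $A_\lambda A_\mu\subset A_{\lambda+\mu}$.

Let $0\ne w\in A_\lambda$ and put $w'=P_{-\lambda}(w^*)$. Then $ww'$ and $w'w$ are scalars, with trace $\tau(ww^*)>0$. So $w$ is invertible, and $A_\lambda w'\subset\mathbb C$ shows that $A_\lambda=\mathbb Cw$. Moreover $\tau(w^{-1}\delta_nw)=0$ for each $n$, so
$$\lambda=\tau(w^{-1}Dw)=\tau(w^{-1}\partial_zw).\tag{2.2}$$

Next we deform to the flat structure. Put $D_t=\partial_z+t\delta$ for $t\in\mathbb C$. On the trace-zero subspace, $D_t\partial_z^{-1}=1+tK$ with $K$ compact. Hence $D_t$ is connected for $t$ in a set $\Omega$ whose complement is closed and discrete. This set is connected and contains $0$ and $1$.

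Let $\lambda$ be an eigenvalue of $D_{t_0}$, with $t_0\in\Omega$. We apply the perturbation theory of a simple isolated eigenvalue [15, Chapter VII] on $H^2$. Near $t_0$ it gives a holomorphic eigenvalue $\lambda(t)$ and a holomorphic eigenvector $w(t)\in H^3$. Since $H^2$ embeds in the $C^*$-completion of $A$, we may differentiate (2.2):
$$\dot\lambda=\tau\bigl(w^{-1}\partial_z\dot w+\partial_z(w^{-1})\dot w\bigr)=0 .$$
So the set of $t\in\Omega$ for which a given $\lambda$ is an eigenvalue is open. It is also closed, since invertibility of $D_t-\lambda$ is an open condition. Thus every $D_t$, $t\in\Omega$, has the spectrum of $\partial_z$.

Let $W_1(t),W_2(t)$ be eigenvectors for $\lambda_{(1,0)},\lambda_{(0,1)}$. The commutator $c(t)=W_1W_2W_1^{-1}W_2^{-1}$ is killed by $D_t$, so it is a scalar, and it does not depend on normalizations. Choosing the $W_j$ holomorphic locally, we get $\dot c/c=\tau(c^{-1}\dot c)=0$, because $\tau(x^{-1}\dot x)$ is additive over products. Hence $c(1)=c(0)=e^{2\pi i\theta}$. ∎

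To bring in reality, put $D^\dagger(a)=D(a^*)^*$, so that $\omega_j(D^\dagger)=\omega_j(D)^*$. Every $D\in\mathcal Z$ is uniquely $X+iY$, where $X=X^\dagger$ and $Y=Y^\dagger$ are $*$-derivations. If $D$ is smooth, its formal adjoint is $-D^\dagger$, and integration by parts gives
$$\varphi_D(1,a,b)-\varphi_D(1,b,a)=\tau\bigl(a\,[D^\dagger,D]b\bigr)=2i\,\tau\bigl(a\,[X,Y]b\bigr).\tag{2.3}$$
So $\varphi_D$ is real exactly when $D$ and $D^\dagger$ commute.

**Theorem 2.3 (uniformization of conformal structures).** *A smooth conformal structure $\varphi_D$ with modulus $z$ is real if and only if there is a diffeomorphism $\beta$ with $D=\beta\partial_z\beta^{-1}$. This $\beta$ is unique up to composition on the right with some $\alpha_s$. Two real smooth conformal structures are diffeomorphic if and only if their moduli are equivalent under $SL_2(\mathbb Z)$.*

*Proof.* If $\beta$ exists, $D$ commutes with $D^\dagger$. Suppose conversely that they commute. Then
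$$\|(D-\lambda)a\|_{L^2}=\|(D^\dagger+\bar\lambda)a\|_{L^2}\qquad(a\in A).\tag{2.4}$$

First we prove connectedness. By (2.4), $\ker D=\ker D^\dagger$ is a finite-dimensional $*$-algebra, so it is spanned by projections. Let $e$ be one of them. Left multiplication by $e$ commutes with $D$ and $D^\dagger$. So the kernel and cokernel of $D\colon eH^1\to eL^2$ are both isomorphic to $e\ker D$, and its index is zero. This operator is a compact perturbation of $e\partial_z$. By the index theorem of Connes [3] (see also [16, Theorem 2.8]), the index of $e\partial_z$ on $eA$ is $\pm q$, where $\tau(e)=p+q\theta$ with $p,q\in\mathbb Z$. Hence $\tau(e)$ is an integer, and $e$ is $0$ or $1$.

Now Theorem 2.2 applies. If $Dw=\lambda w$, then (2.4) gives $D(w^*)=-\lambda w^*$, so $w^*w$ is a scalar. We may therefore take $W_1,W_2$ unitary.

Fix $\mu$ outside the lattice $\{\lambda_m\}$. Then $D-\mu$ and its formal adjoint are commuting bijections of $A$, so the compact operator $G=(D-\mu)^{-1}$ is normal. Its eigenvectors $W^m$ thus form an orthonormal basis of $L^2$. The unitary $\beta\colon U^m\mapsto W^m$ satisfies $\beta(\partial_z-\mu)^{-1}=G\beta$. For $k\ge0$ it therefore maps $H^k=(\partial_z-\mu)^{-k}L^2$ isomorphically onto $G^kL^2=H^k$. So $\beta$ is a homeomorphism of $A$. It is a $*$-homomorphism on polynomials, hence on $A$, and $D\beta=\beta\partial_z$. Simplicity of the eigenvalues determines each $\beta(U_j)$ up to a phase.

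For the last assertion we may assume both structures flat. A diffeomorphism between them conjugates $\partial_z$ to a multiple of $\partial_{z'}$, by the proof of Theorem 1.6. Their eigenvalue lattices are then similar, so $z'\in SL_2(\mathbb Z)z$. The converse is provided by the standard automorphisms sending $U^m$ to a multiple of $U^{\gamma m}$, $\gamma\in SL_2(\mathbb Z)$. ∎

**Remark 2.4.** A conformal structure $\varphi$ and a self-adjoint $h\in A$ define a Laplacian, through the quadratic form $\varphi(1,a,a^*)$ and the squared norm $\tau(a^*ae^{-h})$. For flat $\varphi$ these are, up to a constant factor, the operators of [8, 10, 12]. By Theorem 2.3, the Laplacian of any real smooth $\varphi$ is conjugate to one of them by a diffeomorphism. The curvature formulas and the Gauss–Bonnet theorem of those papers thus apply to all such structures.

For Diophantine $\theta$ the non-real structures also have a normal form.

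**Proposition 2.5.** *Let $\theta$ be Diophantine. Every smooth connected conformal structure with modulus $z$ is carried by an inner diffeomorphism to one with*
$$D(a)=k^{-1}\partial_z(kak^{-1})k,\qquad k=e^{h/2},\quad h=h^*\in A.\tag{2.5}$$
*It is real if and only if $h$ is a scalar.*

*Proof.* By (1.2), the $c_n$ of Proposition 2.1 now decrease rapidly, so $D=\partial_z+\operatorname{ad}\xi$ with $\xi\in A$ and $\tau(\xi)=0$. The main theorem of [17] says that such a $\xi$ equals $w^{-1}\partial_zw$ for an invertible $w\in A$ exactly when $\ker D=\mathbb C$. Then $D(a)=w^{-1}\partial_z(waw^{-1})w$, and the polar decomposition $w=ku$ gives (2.5).

If (2.5) is real, its eigenvectors $k^{-1}U_jk$ are multiples of unitaries. They have spectral radius one, so they are unitary. Then $k^2$ commutes with both $U_j$ and is a scalar. The converse is clear. ∎

**Remark 2.6.** Formula (2.5) comes from a Levi-Civita connection. Take $z=i$ and the metric $e^h\delta_{jk}$ of [19, §4], and put $\nabla=\nabla_1+i\nabla_2$. The formulas there give $\nabla(\partial_1-i\partial_2)=0$. In the unit frame $k^{-1}(\partial_1-i\partial_2)/\sqrt2$, the induced derivation on endomorphisms of this line is (2.5).

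Disconnected structures exist, since $\partial_z+\operatorname{ad}[e,\partial_ze]$ kills any given projection $e$. For Diophantine $\theta$ they are governed by Polishchuk's theorem [16] that the holomorphic bundle $(A,\partial_z+\xi)$ is an iterated extension of standard bundles. The endomorphism algebra of each standard bundle is a flat torus Morita equivalent to $A$ [18].

## 3 Uniformization of Riemannian metrics

**Definition 3.1.** As in [19], a *Riemannian metric* is a positive matrix $g=(g_{jk})\in M_2(A)$ with self-adjoint entries; we require it to be invertible. It is *flat* if the entries are scalars. Connes' *energy* functional for $g$ is
$$E_g(\varphi)=\frac1{4\pi^2}\sum_{j,k}\varphi(U_jg_{jk}U_k^*,U_k,U_j^*),\qquad\text{so that}\qquad E_g(\varphi_d)=\sum_{j,k}\langle g_{jk}\omega_k,\omega_j\rangle .$$
Connes' variational problem is to minimize $E_g$ on $\mathcal K$.

We begin with the easier problem on $\mathcal P$. For $D\in\mathcal Z$ we have $E_g(\varphi_D)=\langle Q_gD,D\rangle$, where $Q_g$ is the compression to $\mathcal Z\subset L^2\oplus L^2$ of left multiplication by $g$. Likewise $\operatorname{Area}(\varphi_D)=\langle JD,D\rangle$, where $J=\Pi J\Pi$ is self-adjoint of signature $(1,1)$. The group $\alpha$ acts unitarily on $\mathcal Z$ through the $\omega_j$, and the projection onto $\mathcal Z$ acts on each Fourier component separately.

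**Proposition 3.2.** *Let $E$ be an additive functional on positive cocycles, with $E(\varphi_d)\ge c\|d\|^2$ for some $c>0$ and all $d$. Suppose $E(\varphi_D)=\langle QD,D\rangle$ on $\mathcal Z$, with $Q$ bounded. Then $E$ has a unique minimizer on $\mathcal P$. It is the conformal structure given by*
$$D(Q)=\kappa\,Q^{-1}J\partial_z,\tag{3.1}$$
*where $\kappa^{-1}$ is the unique positive eigenvalue of $\Pi Q^{-1}J$ on $\mathbb C^2$ and $\partial_z$ is its eigenvector.*

*Proof.* The nonzero eigenvalues of $Q^{-1/2}JQ^{-1/2}$ are those of $\Pi Q^{-1}J$. There are two, of opposite signs. So $\langle QD,D\rangle\ge\kappa\langle JD,D\rangle$, with equality on the single complex line where $QD=\kappa JD$. Nonzero elements of this line have positive area, and normalizing as in Theorem 1.6 gives (3.1).

Now decompose $\varphi\in\mathcal P$ by Proposition 1.5. Then $E(\varphi)\ge\kappa+c\|d\|^2$. The value $\kappa$ is attained only if $d=0$ and $D',D''$ lie on that line, that is, only if $\varphi=\varphi_{D(Q)}$. ∎

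Because the eigenvalue is simple, $\kappa$ and $z$ are real-analytic functions of the matrix $\Pi Q^{-1}\Pi$.

**Theorem 3.3.** *For every Riemannian metric $g$, the energy has a unique minimizer on $\mathcal P$, and it is a smooth conformal structure. For an open dense set of metrics it is connected, and so has isothermal coordinates.*

*Proof.* Proposition 3.2 applies to $E_g$. The operator $\alpha_sQ_g\alpha_{-s}=Q_{\alpha_s(g)}$ depends smoothly on $s$ in norm, and hence so does its inverse. Thus $Q_g$ and $Q_g^{-1}$ are bounded on $\mathcal Z\cap(H^k\oplus H^k)$ for all $k\ge0$, and (3.1) shows that $D(Q_g)$ is smooth.

Take $k=2$ and use (2.1). As an operator $H^1\to L^2$, $D(Q_g)$ is then continuous in $g$ and real-analytic along line segments of metrics. Connectedness means that it is invertible between the trace-zero subspaces, which is an open condition. Along $g_t=(1-t)1+tg$ we have an analytic family of Fredholm operators of index zero, invertible at $t=0$. It is therefore invertible for all but finitely many $t\in[0,1]$, which proves density. ∎

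We now turn to $\mathcal K$. The idea is to impose reality by a Lagrange multiplier, much as pressure imposes incompressibility. For $g=\sum g_mU^m$ with $g_m\in M_2(\mathbb C)$, write $\|g\|_1=\sum\|g_m\|$.

**Theorem 3.4 (uniformization of metrics).** *For each flat metric $g^0$ there is an $\varepsilon>0$, independent of $\theta$, with the following property. If $g$ is a Riemannian metric with $\|g-g^0\|_1<\varepsilon$, then $E_g$ has a unique minimizer on $\mathcal K$, and this minimizer is $\varphi_D$ with*
$$D=\beta\,\partial_z\,\beta^{-1}$$
*for some diffeomorphism $\beta$ and some $z$ in the upper half-plane. If $\theta$ is Diophantine, $\beta$ can be taken inner.*

*Proof.* Constants denoted $C$ depend only on $g^0$. Let $\mathcal Z_1\subset\mathcal Z$ be the Banach space with norm $\|D\|_1=\sum_n\|D_n\|$, where the $D_n$ are the Fourier components of $D$. Let $\mathcal M$ be the real subspace of those $M\in\mathcal Z_1$ with $M^\dagger=M$ and $\Pi M=0$. Scalar Fourier multipliers act on these spaces through the $\omega_j$.

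The operator $Q_g$ has norm at most $\|g\|_1$ on $\mathcal Z_1$. The operator $Q_0=Q_{g^0}$ commutes with $\dagger$ and preserves each Fourier component, and its inverse has norm at most $C$ on $\mathcal Z_1$. In particular $D^0=D(Q_0)$ is a constant derivation $X_0+iY_0$. Put
$$\Lambda=(-X_0^2-Y_0^2)^{1/2},\qquad R_1=\Lambda^{-1}X_0,\qquad R_2=\Lambda^{-1}Y_0,$$
with $\Lambda^{-1}=0$ on constants. The symbol of $\Lambda$ is comparable to $|m|$. The $R_j$ are skew-adjoint, commute with $\dagger$, and satisfy $R_1^2+R_2^2=-1$ on $\mathcal M$.

*First we estimate the constraint.* For $m\in\mathbb Z^2$ and $j=1,2$, define
$$\rho_{j,m}(\varphi)=-\frac1{4\pi}\bigl[\varphi(1,U^mU_j^*,U_j)-\varphi(1,U_j,U^mU_j^*)\bigr].$$
These functionals vanish on $\mathcal K$. We have $\rho_{j,0}(\varphi_d)=0$, because $\|d(U_j^*)\|=\|d(U_j)\|$. So (1.1) gives, in every Hilbert bimodule,
$$|\rho_{j,m}(\varphi_d)|\le C|m|\,\|d\|^2.\tag{3.2}$$
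On $\mathcal Z$, the form $\rho_{j,m}(\varphi_D)$ is given by an operator of norm at most $C|m|$ that takes the $n$-th Fourier component to the $(n+m)$-th. For smooth $D=X+iY$, formula (2.3) therefore yields
$$\tau\bigl(U^m\omega_j([X,Y])\bigr)=\rho_{j,m}(\varphi_D),\qquad |\rho_{j,m}(\varphi_D)|\le C|m|\sum_n\|D_n\|\,\|D_{n+m}\|.\tag{3.3}$$
Thus $[X,Y]$ has no constant part, and $\Gamma(D)=\Lambda^{-1}[X,Y]$ satisfies $\|\Gamma(D)\|_1\le C\|D\|_1^2$. So $\Gamma$ extends to a bounded quadratic map $\mathcal Z_1\to\mathcal M$. No small divisors enter this estimate. For smooth $D$, the cocycle $\varphi_D$ is real exactly when $\Gamma(D)=0$.

For $M\in\mathcal M$, write $\Lambda^{-1}\omega_j(M)=\sum_m y_{j,m}U^m$ and set
$$\ell_M=\operatorname{Re}\sum_{j,m}y_{j,m}\,\rho_{j,m}.$$
This functional vanishes on $\mathcal K$, and (3.2) gives
$$|\ell_M(\varphi_d)|\le C\|M\|_1\|d\|^2.\tag{3.4}$$
On $\mathcal Z$ it is given by a self-adjoint operator $L_M$. This operator is a sum of shifts of Fourier components whose norms add up to at most $C\|M\|_1$, so it obeys that bound on $\mathcal Z_1$ too. By (3.3) and density,
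$$\langle L_MD,D\rangle=\langle M,\Gamma(D)\rangle\qquad(D\in\mathcal Z_1).\tag{3.5}$$

*Next we solve for the multiplier.* For the moment allow the entries of $g$ to be any self-adjoint absolutely convergent Fourier series. Define
$$\Psi(g,M)=\Gamma\bigl(D(Q_g-L_M)\bigr)\in\mathcal M$$
using (3.1). By the Neumann series, $\Psi$ is real-analytic on a ball about $(g^0,0)$. The radius of this ball, and bounds on it for the first two derivatives of $\Psi$, depend only on $g^0$. Clearly $\Psi(g^0,0)=0$.

We compute the derivative in $M$ at this point. Since $\omega_j([X_0,Y'])=X_0\omega_j(Y')$, the derivative of $\Gamma$ at $D^0$ is
$$X'+iY'\longmapsto R_1Y'-R_2X'.$$
Differentiating (3.5) at $D^0$ then gives $2L_MD^0=R_2M-iR_1M$. As $M$ has no constant part, $\Pi L_M\Pi=0$, so $\kappa$ and $z$ in (3.1) are stationary. The variation of $D$ is thus
$$Q_0^{-1}L_MD^0=\tfrac12Q_0^{-1}(R_2M-iR_1M),$$
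and the variation of $\Psi$ is
$$-\tfrac12(R_1^2+R_2^2)Q_0^{-1}M=\tfrac12Q_0^{-1}M .$$
This map of $\mathcal M$ has an inverse of norm at most $C$. The implicit function theorem gives $\varepsilon>0$, depending only on $g^0$, and for $\|g-g^0\|_1<\varepsilon$ a solution $M(g)$ of $\Psi(g,M)=0$. The solution is real-analytic in $g$, is unique in a fixed ball about $0$, and satisfies $\|M(g)\|_1\le C\|g-g^0\|_1$. Put $D_g=D(Q_g-L_{M(g)})$.

*Now we check smoothness.* The map $\Gamma$ commutes with $\alpha_s$, and by (3.5) so does $\Psi$. Uniqueness gives $\alpha_s(D_g)=D_{\alpha_s(g)}$. If $g\in M_2(A)$, the right side is smooth in $s$, so $D_g$ is smooth. As $\Gamma(D_g)=0$, the cocycle $\varphi_{D_g}$ is a real smooth conformal structure. Theorem 2.3 supplies $\beta$, and Proposition 2.5 makes it inner in the Diophantine case.

*It remains to prove minimality.* Shrinking $\varepsilon$, we get from (3.4) that $|\ell_{M(g)}|\le\frac12E_g$ on all positive cocycles. By Proposition 3.2, $\varphi_{D_g}$ is the unique minimizer of $E_g-\ell_{M(g)}$ on $\mathcal P$. It belongs to $\mathcal K$, where $\ell_{M(g)}$ vanishes. Hence it is the unique minimizer of $E_g$ on $\mathcal K$. ∎

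## 4 An example

We finish with metrics that depend on $U_1$ alone. Identify smooth functions of $x\in\mathbb R/\mathbb Z$ with elements of $A$ by $U_1=e^{2\pi ix}$, so that $U_2^*f(x)U_2=f(x+\theta)$. Let
$$g=\operatorname{diag}\bigl(g_1(x),g_2(x)\bigr),\qquad \int g_1=\int g_2=1.\tag{4.1}$$
This metric is invariant under the $\alpha_{(0,s)}$. If a conformal structure $\varphi_D$ is the unique minimizer on $\mathcal P$ or on $\mathcal K$, then $D$ is invariant too. Then $\omega_2$ is a function of $x$, and $T_2\omega_1=T_1\omega_2=0$ makes $\omega_1$ a constant $v>0$. The area condition reads $v\int\operatorname{Im}\omega_2=1$, and
$$E_g(\varphi_D)=v^2+\int g_2|\omega_2|^2.\tag{4.2}$$

On $\mathcal P$, the Cauchy–Schwarz inequality gives the minimizer. With $y=(\int g_2^{-1})^{1/2}$, it has modulus $iy$ and $\omega_2=iy^{-3/2}g_2^{-1}$. Its isothermal coordinates are
$$W_1=U_1,\qquad W_2=U_2e^{F(x)},\qquad F'=2\pi\Bigl(\frac1{y\,g_2}-y\Bigr),$$
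and $W_2$ is a multiple of a unitary only when $g_2$ is constant.

On $\mathcal K$, the same family shows that Theorem 3.4 cannot be extended to all metrics.

**Proposition 4.1.** *For every irrational $\theta$ there is a metric of the form (4.1) for which the conclusion of Theorem 3.4 is false.*

*Proof.* Suppose the conclusion holds for (4.1), with minimizer $\varphi_D$ and $D=X+iY$. For invariant $D$ we compute $\omega_2([X,Y])=v(\operatorname{Im}\omega_2)'$. Reality thus forces $\operatorname{Im}\omega_2=1/v$, and by (4.2) the minimum is at least $v^2+v^{-2}\ge2$. So it suffices to find $g$ and $\varphi\in\mathcal K$ with $E_g(\varphi)<2$.

Given a smooth real function $w$, choose a real periodic $\xi$ with $2\xi'(x)=w(x+\theta)^2-w(x)^2$. Put
$$d_1=\partial_1+i\partial_2+\operatorname{ad}\xi,\qquad d_2=\operatorname{ad}(wU_2),\qquad\varphi=\varphi_{d_1}+\varphi_{d_2}.$$
Then $[d_1^\dagger,d_1]=2\operatorname{ad}\xi'$ and $[d_2^\dagger,d_2]=\operatorname{ad}\bigl(w(x)^2-w(x+\theta)^2\bigr)$. These cancel, so $\varphi\in\mathcal K$ by (2.3). Writing $r(x)=1-(\xi(x+\theta)-\xi(x))/2\pi$, we find
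$$E_g(\varphi)=1+\int g_2r^2+\frac1{4\pi^2}\int g_2(x)\bigl(w(x+\theta)-w(x)\bigr)^2dx+\frac{\sin^2\pi\theta}{\pi^2}\int g_1w^2 .$$

Take $g_2=1-\frac12\cos2\pi x$. Since $e^{2\pi i\theta}\ne1$, there is a real trigonometric polynomial $q$ such that $w=\sqrt{N+q}$ gives $r=1+\frac12\cos2\pi x$ for every large constant $N$. The second term is then $\frac78$. The third is $O(1/N)$, and we fix $N$ to make it less than $\frac1{32}$.

Now alter $w$ smoothly on a short interval so that it acquires a zero, without increasing $\sup|w|$. This changes $w$ arbitrarily little in $L^2$, and $r$ arbitrarily little uniformly. So the second and third terms still add up to less than $\frac{15}{16}$. Finally choose $g_1>0$ of integral $1$, so concentrated near the zero of $w$ that the last term is less than $\frac1{16}$. Then $E_g(\varphi)<2$. ∎

**Remark 4.2.** The cocycle $\varphi$ just constructed is not a conformal structure, but it is an extreme point of $\mathcal K$. As in Theorem 1.6, a positive cocycle dominated by a multiple of $\varphi$ has the form $\sum c_{jk}\langle a_0d_j(a_1),d_k(a_2^*)\rangle$ for a positive matrix $(c_{jk})$. It is real only if $\sum c_{jk}[d_k^\dagger,d_j]=0$. The part of degree one in $U_2$ is $c_{21}\operatorname{ad}(d_1^\dagger(wU_2))$. Here $d_1^\dagger(wU_2)\ne0$, since otherwise $w$ would be a nonzero solution of a first-order homogeneous linear differential equation and could not have a zero. So $c_{21}=0$. The part of degree zero gives $c_{11}=c_{22}$, and the cocycle is a multiple of $\varphi$.
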